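# Compositories are gleaves: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flori and Fritz proved that compositories are exactly the gleaves on the simplex category. We give a short, self-contained proof. A bicovering of an ordinal is determined by one interval, its overlap, and a monotone map is a morphism of bicoverings exactly when it maps overlap onto overlap. This reduces their decomposition lemma to a single induction of a few lines. As complements, we shorten the proofs of two other theorems from their paper and answer their question about nerves.

## 1. Introduction

The main theorem of Flori and Fritz [FF, Theorem 4.3.8] identifies the two structures introduced in their paper.

**Theorem 1.** *A composition on a simplicial set satisfies the compository axioms if and only if, regarded as a gluing operation, it satisfies the gleaf axioms on $\Delta$.*

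The difficulty is that a gleaf must be natural for all morphisms of bicoverings, whereas the compository axioms mention only single faces and degeneracies.

**The known proof.** The only proof I know is the original one. The theorem is recalled in [KO, §3.4], and related factorizations of squares in $\Delta$ are studied in [CFPS]. The original proof rests on the decomposition lemma [FF, Lemma 4.3.9], which treats a morphism of bicoverings as a diagram with three components. Its proof has four stages:

1. Take an image factorization and construct an intermediate bicovering by pulling back both legs.
2. Show by an element chase that all components of the first factor are surjective, and check the overlaps.
3. Decompose the injective factor by an induction with two cases.
4. Decompose the surjective factor by a second induction with three cases.

**What is new.** Flori and Fritz observe that a map preserving the legs is a morphism when it is surjective on the overlaps. We use the fact that preservation of the legs is redundant: the whole definition is the single equation $q(I')=I$.

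To factor a morphism we then only need to check that one subset is an interval. Stages 1 and 2 disappear. Stages 3 and 4 become the textbook induction showing that faces and degeneracies generate $\Delta$, with no reference to legs or to the position of a vertex relative to the overlap.

The whole proof is in §3 and uses only the definitions. It includes the matching of the individual axioms, which [FF] leaves to the reader. Section 4 contains the complements and is not needed for Theorem 1.

## 2. Definitions

All definitions are from [FF].

The category $\Delta$ consists of the ordinals $[N]=\{0,\dots,N\}$, for $N\ge0$, and the monotone maps. Intervals $[a,b]$ are nonempty and are identified with ordinals by translation. The face map $\partial_i$ omits $i$, and the degeneracy map $\eta_i$ identifies $i$ with $i+1$. The maps $s_k$ and $t_k$ include $[k]$ as an initial and as a terminal segment.

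For a simplicial set $\Gamma$ we write $Aq=\Gamma(q)(A)$, or $A|_U$ when $q$ is the inclusion of $U$.

### Compositories

A *composition* on $\Gamma$ assigns a simplex $A\circ_kB\in\Gamma_{m+n-k}$ to all $A\in\Gamma_m$ and $B\in\Gamma_n$ with $At_k=Bs_k$. Put

$$N=m+n-k,\qquad a=m-k,\qquad b=m. \tag{1}$$

A *compository* is a simplicial set with a composition satisfying the following axioms.

- **(I)** $As_k\circ_kA=A=A\circ_kAt_k$.
- **(B1)** $(A\circ_kB)s_{m+i}\circ_{k+i}B=A\circ_kB$ for $0\le i\le n-k$.
- **(B2)** $A\circ_{k+j}(A\circ_kB)t_{n+j}=A\circ_kB$ for $0\le j\le m-k$.
- **(D1)** $(A\circ_kB)\eta_i=A\eta_i\circ_kB$ for $i\le a$.
- **(D2)** $(A\circ_kB)\eta_i=A\circ_kB\eta_{i-a}$ for $i\ge b$.
- **(D3)** $(A\circ_kB)\eta_i=A\eta_i\circ_{k+1}B\eta_{i-a}$ for $a\le i\le b$.
- **(F1)** $(A\circ_kB)\partial_i=A\partial_i\circ_kB$ for $i<a$.
- **(F2)** $(A\circ_kB)\partial_i=A\circ_kB\partial_{i-a}$ for $i>b$.

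### Gleaves on $\Delta$

A *bicovering* of $[N]$ consists of two *legs* $L=[0,b]$ and $R=[a,N]$, where $0\le a\le b\le N$. These are the cospans $(s_m,t_n)$ with $m+n\ge N$. The pullback of the legs is the *overlap* $I=[a,b]$. The overlap determines the legs, so we denote the bicovering by $([N],I)$.

A *compatible pair* is a pair $x=(A,B)\in\Gamma(L)\times\Gamma(R)$ with $A|_I=B|_I$. A *gluing operation* assigns a simplex $g(x)\in\Gamma_N$ to every compatible pair on every bicovering. By (1), gluing operations and compositions are the same data:

$$g(A,B)=A\circ_kB.$$

A *morphism* $([N'],I')\to([N],I)$ is a monotone map $q:[N']\to[N]$ that restricts to maps $q_L:L'\to L$ and $q_R:R'\to R$, and whose restriction $I'\to I$ has a monotone right inverse. It pulls a compatible pair $x=(A,B)$ back to $xq=(Aq_L,Bq_R)$.

The pair $(\Gamma,g)$ is a *gleaf* if the following axioms hold.

- **(G1) Identity.** If one leg is all of $[N]$, then $g(x)$ is the component of $x$ on that leg.
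- **(G2) Back-and-forth.** Let $\{U',V\}$ and $\{U,V\}$ be bicoverings of $[N]$ with $U'\subseteq U$. If $X$ is glued from a compatible pair on $\{U',V\}$, then $X$ is also the gluing of $X|_U$ and $X|_V$.
- **(G3) Partial naturality.** $g(x)q=g(xq)$ for every morphism $q$ and every compatible pair $x$ on its target.

*Comparison with the wording in [FF].* There, (G2) also assumes that $\{U',U\cap V\}$ bicovers $U$, which is automatic here. Also, the legs are unordered, so one might allow morphisms with $q(L')\subseteq R$ and $q(R')\subseteq L$. This adds nothing. Such a map has $a\le q(0)\le q(N')\le b$, so it lands in $I$, where $A$ and $B$ agree. It is therefore a morphism in our sense, with the same $xq$.

## 3. Proof of Theorem 1

### Step 1. A monotone map $q$ is a morphism if and only if $q(I')=I$.

Necessity is clear. Conversely, if $q(I')=I$, then $q(a')=a$ and $q(b')=b$, so $q$ preserves both legs by monotonicity. Sending each point of $I$ to its least preimage in $I'$ gives a monotone right inverse.

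### Step 2. It suffices to require (G3) for morphisms that are face or degeneracy maps.

Axiom (G3) holds for identities. It passes from $p$ and $r$ to $pr$, because $g(x)pr=g(xp)r=g(xpr)$. So we show, by induction on $N+N'$, that every morphism $q:([N'],I')\to([N],I)$ is a composite of morphisms that are faces or degeneracies.

- If $q$ is bijective, it is an identity.
- If $q$ is not injective, write $q=r\eta_i$ and put $J=\eta_i(I')$. This is an interval, since $\eta_i$ skips no value.
- If $q$ is not surjective, write $q=\partial_ir$ and put $J=r(I')$. This is an interval, since it equals $\partial_i^{-1}(I)$.

In both factorizations the first map sends $I'$ onto $J$ and the second sends $J$ onto $I$. By Step 1 both maps are morphisms, and the induction hypothesis applies to $r$.

### Step 3. For faces and degeneracies, (G3) is exactly (D1)–(D3), (F1) and (F2).

Fix $I=[a,b]$. We list the intervals $I'=[a',b']$ with $q(I')=I$.

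For $q=\partial_i$ we need $i\notin I$, and then $I'=\partial_i^{-1}(I)$.

For $q=\eta_i$ we need $\eta_i(a')=a$ and $\eta_i(b')=b$. The preimages of a point $c$ are $c$ (if $c\le i$) and $c+1$ (if $i\le c$). Of the four choices of endpoints, $(a+1,b)$ is impossible, since it requires $b\le i\le a$ and hence $a'>b'$.

The complete list is therefore as follows.

| $q$ | condition | $I'$ | $q_L$ | $q_R$ | (G3) reads |
|---|---|---|---|---|---|
| $\eta_i$ | $i\le a$ | $[a+1,b+1]$ | $\eta_i$ | id | (D1) |
| $\eta_i$ | $i\ge b$ | $[a,b]$ | id | $\eta_{i-a}$ | (D2) |
| $\eta_i$ | $a\le i\le b$ | $[a,b+1]$ | $\eta_i$ | $\eta_{i-a}$ | (D3) |
| $\partial_i$ | $i<a$ | $[a-1,b-1]$ | $\partial_i$ | id | (F1) |
| $\partial_i$ | $i>b$ | $[a,b]$ | id | $\partial_{i-a}$ | (F2) |

### Step 4. The remaining axioms agree.

Axiom (G1) is (I) in different notation. So, by Steps 2 and 3, it remains to compare (G2) with (B1) and (B2), assuming (G1) and (G3).

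The inclusion $(L,I)\to([N],I)$ is a morphism, so $g(A,B)|_L=g(A,B|_I)=A$. The same argument applies to $R$, giving

$$g(A,B)|_L=A,\qquad g(A,B)|_R=B. \tag{2}$$

By (2), axiom (B1) is (G2) for $U'=L$, $U=[0,b+i]$ and $V=R$. Likewise, (B2) is (G2) for $U'=R$, $U=[a-j,N]$ and $V=L$. These include all instances of (G2) with $V\ne[N]$, and the instances with $V=[N]$ follow from (G1). ∎

**Remark.** The order in Step 2 matters: degeneracies are split off at the source and faces at the target. An arbitrary factorization in $\Delta$ need not consist of morphisms. For example, $\mathrm{id}_{[1]}=\eta_1\partial_1$ passes the interval $\{0,1\}$ through $\{0,2\}$.

## 4. Complements

### 4.1. Higher spans

Let $\mathsf C$ be a category with pullbacks in which every isomorphism is an identity. An *$N$-span* is a functor $X$ to $\mathsf C$ from the poset of intervals of $[N]$, ordered by reverse inclusion. Spans form a simplicial set under $(Xq)[v,w]=X[q(v),q(w)]$.

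Given a bicovering, call an interval *old* if it lies in a leg, and *new* otherwise. A compatible pair $x$ is a functor on the old intervals. Its gluing $g(x)$ is defined to be its right Kan extension to all intervals.

**Theorem 2** ([FF, Theorem 3.2.4]). *Higher spans form a compository.*

The original proof uses exact squares and a case analysis of the connectedness of certain posets. We instead characterize $g(x)$ by a pullback condition, as in the constructions of span categories in [C, Definition 4.4] and [H].

*Proof.* Call $X$ *$[a,b]$-cartesian* if, for all $v\le a$ and $w\ge b$, its structure maps exhibit

$$X[v,w]=X[v,b]\times_{X[a,b]}X[a,w]. \tag{3}$$

This is automatic if $v=a$ or $w=b$. The remaining intervals $[v,w]$ are exactly the new ones.

Every compatible pair $x$ has an $I$-cartesian extension. Define it on new intervals by (3), and use the induced maps of pullbacks between them. Map a new interval to an old subinterval through the projection for a leg containing that subinterval. If both legs contain it, the two choices agree, since both pass through $X[a,b]$. Functoriality is checked on the projections.

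Every $I$-cartesian extension $X$ is a right Kan extension of $x$. Indeed, for any span $Y$, a natural transformation $Y\to X$ on the old intervals extends uniquely to the new ones by (3). Since isomorphisms are identities, *$g(x)$ is the unique $I$-cartesian extension of $x$.*

Axiom (G1) is now immediate. For (G3), a morphism has $q(a')=a$ and $q(b')=b$. So the squares (3) for $g(x)q$ are among those for $g(x)$, and $g(x)q$ is the $I'$-cartesian extension of $xq$.

For (G2), it suffices by symmetry to show that an $[a,b]$-cartesian span is $[a,c]$-cartesian when $c\ge b$. For $v\le a$ and $w\ge c$, consider

$$\begin{array}{ccccc}
X[v,w]&\to&X[v,c]&\to&X[v,b]\\
\downarrow&&\downarrow&&\downarrow\\
X[a,w]&\to&X[a,c]&\to&X[a,b].
\end{array}$$

The right square and the outer rectangle are pullbacks, hence so is the left square. Theorem 1 finishes the proof. ∎

### 4.2. Nerves

Flori and Fritz ask [FF, §6.1] whether a compository must be the nerve of a category if it also satisfies

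$$(A\circ_kB)\partial_i=A\partial_i\circ_{k-1}B\partial_{i-a}\qquad(k\ge1,\ a\le i\le b). \tag{4}$$

I know of no earlier answer.

**Proposition 3.** *A compository satisfying (4) is isomorphic to the nerve of a category, with concatenation as its composition.*

*Proof.* Let $A\in\Gamma_m$ with $m\ge1$. Using $\eta_i\partial_i=\mathrm{id}$ together with (I), (D2) and (4) in turn, we get

$$A=(A\circ_1At_1)\eta_m\partial_m=(A\circ_1At_1\eta_1)\partial_m=A\partial_m\circ_0At_1.$$

So the map $\Gamma_m\to\Gamma_{m-1}\times_{\Gamma_0}\Gamma_1$ given by $A\mapsto(A\partial_m,At_1)$ is injective. It is surjective by (2).

By induction, $m$-simplices correspond bijectively to strings of $m$ consecutive edges. This is the Grothendieck–Segal characterization of nerves [S]. By (2), composition is concatenation. ∎

### 4.3. Johnstone's theorem

Axioms (G1)–(G3) also define gleaves on a distributive lattice. There, a bicovering of $c$ is a pair with join $c$, and its overlap is the meet. A morphism of bicoverings is a componentwise inequality of pairs with the same overlap. Maps of gleaves are presheaf maps that preserve gluing.

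**Theorem 4** (Johnstone; [FF, Theorem 4.4.2]). *The category of set-valued gleaves on the Boolean algebra $\{0,u,v,1\}$ has a subobject classifier but is not cartesian closed.*

We keep Johnstone's example and his pushout obstruction, but avoid the auxiliary category and the sheaves on it.

*Proof.* Every bicovering except $\{u,v\}$ has an identity leg. On these bicoverings (G1) prescribes the gluing, and (G3) holds for all morphisms between them. The only nonidentity morphisms involving $\{u,v\}$ go into it from $\{u,0\}$, $\{0,v\}$ and $\{0,0\}$. For these, (G3) says that $g(x,y)$ restricts to $x$ and $y$. Axiom (G2) then holds, because either $\{U,V\}$ has an identity leg or $U'=U$.

Thus a gleaf is a presheaf with a section $g$ of the restriction map

$$\Gamma(1)\to\Gamma(u)\times_{\Gamma(0)}\Gamma(v).$$

Limits of gleaves are computed pointwise, so subobjects are the subpresheaves closed under $g$.

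*Subobject classifier.* Let $\Omega$ be the usual classifier of subpresheaves, so that $\Omega(c)$ is the set of down-sets of $\{d:d\le c\}$. Make it a gleaf by letting $g(\sigma,\tau)$ be $\sigma\cup\tau$, with $1$ added when $u\in\sigma$ and $v\in\tau$. The map "true" preserves gluing.

A subpresheaf $S$ of a gleaf has characteristic map $\chi(z)=\{d:z|_d\in S\}$. The down-sets $\chi(g(x,y))$ and $g(\chi(x),\chi(y))$ agree on $\{0,u,v\}$. The first contains $1$ exactly when $g(x,y)\in S$, and the second exactly when $x,y\in S$. Hence $\chi$ preserves gluing if and only if $S$ is closed under it. So $\Omega$ classifies subobjects.

*Failure of cartesian closure.* Each representable presheaf $h_c$ is a gleaf in a unique way, and $h_1$ is terminal. For $c\ne1$, gleaf maps $h_c\to\Gamma$ are elements of $\Gamma(c)$. Gleaf maps $h_1\to\Gamma$ are elements of the image of $g$, which correspond to compatible pairs. Therefore $h_1$ is the pushout of $h_u\leftarrow h_0\to h_v$.

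Let $E$ be a gleaf with two elements over $1$ and one element over each other object. Then $E\times h_c\cong h_c$ for $c\ne1$, but $E\times h_1\cong E\not\cong h_1$. So $E\times-$ does not preserve this pushout and has no right adjoint. ∎
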